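# $q$-Laguerre polynomials and big $q$-Bessel functions: a short proof of orthogonality and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciccoli, Koelink and Koornwinder extended the $q$-Laguerre polynomials to an explicit orthogonal basis of the $L^2$-space of a discrete measure on $\{cq^k\mid k\in\mathbb Z\}$. We give an elementary proof of their theorem, including completeness and all squared norms, for every $\alpha>-1$ and $c>0$. The proof rests on two telescoping sums and on the fact that one of the basis functions is constant. The orthogonality relations for the big $q$-Bessel functions follow from the same argument.

## 1. Introduction

Moak [10] showed that the $q$-Laguerre polynomials are orthogonal for the weights $q^{k(\alpha+1)}/(-cq^k;q)_\infty$ at the points $cq^k$, $k\in\mathbb Z$. The polynomials are not dense in the resulting $L^2$-space. Ciccoli, Koelink and Koornwinder [4, Thm. 4.1] found a family of ${}_1\varphi_1$-series, indexed by $\mathbb Z$, which completes them to an orthogonal basis. Their result is Theorem 4.1 below, and our purpose is to simplify its proof.

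Two proofs are given in [4]. The first is a spectral analysis of an unbounded Jacobi operator on $\ell^2(\mathbb Z)$. It involves deficiency indices, a connection formula, the residues of the Green function, and asymptotics of Jackson's $q$-Bessel function to exclude the eigenvalue $0$. The second proof obtains orthogonality from generating functions. It obtains completeness by passing to the limit in the orthogonality relations for the big $q$-Jacobi polynomials, which requires estimates that are uniform in the degree. Later results of the same kind, for the $q$-Meixner polynomials by Groenevelt and Koelink [7] and for the Al-Salam–Carlitz II polynomials by Groenevelt [6], again derive completeness from spectral analysis.

The present proof uses neither spectral theory nor a limit transition, and it assumes no orthogonality relation, not even Moak's. Up to constant factors, all the basis functions have the form $\Phi(\cdot,y)$ for a single entire function $\Phi(x,y)$, which satisfies a $q$-difference equation in each variable. Telescoping gives the off-diagonal orthogonality relations in both variables. The main point is that the diagonal sums need not be evaluated: since $\Phi(x,1)=1$, they are all determined by the total mass of the measure, and completeness follows at the same time. The total mass is given by Ramanujan's ${}_1\psi_1$-sum, which is used for nothing else.

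Several individual steps are known. The difference equation for the big $q$-Bessel functions can be found, with a termwise proof, in Bouzeffour and Ben Mansour [3, §2]. The cancellation of Wronskians at the origin, where two $q$-lattices meet, is used by Koelink and Stokman [8] and in [6]. Finding ratios of norms from the symmetry of a second operator, as in Lemma 3.3, is a device used by Atakishiyev and Klimyk [2, §7] for the big $q$-Jacobi polynomials. That work is the closest in method, but it goes on to use spectral theory, together with a summation formula that excludes further spectrum. Expanding point masses to prove completeness is standard when the dual orthogonality relations are known in full, see e.g. [1, Thm. 2]. What we add is the argument in §4, which needs only their off-diagonal part.

In §2 we derive the two difference equations and one estimate. The telescoping sums are in §3. In §4 we prove the theorem and read off the dual orthogonality relations.

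*Notation.* The notation for $q$-shifted factorials and basic hypergeometric series is that of [5]. We fix $0<q<1$, $\alpha>-1$ and $c>0$, and we put $a=q^{\alpha+1}$, so that $0<a<1$.

## 2. A solution to two $q$-difference equations

Put
$$
\Phi(x,y)=\sum_{j=0}^\infty \gamma_j\,\pi_j(y)\,x^j,\qquad
\gamma_j=\frac{q^{\binom j2}a^j}{(q,a;q)_j},\qquad
\pi_j(y)=\prod_{i=0}^{j-1}(y-q^i).
\tag{2.1}
$$
For $y\ne0$ this is ${}_1\varphi_1(1/y;a;q,-axy)$. The function $\Phi$ is entire in $(x,y)$ and real for real arguments, and
$$
\Phi(x,1)=1=\Phi(0,y).
$$

**Lemma 2.1.** *For all $x$ and $y$,*
$$
(y-1)\,x\,\Phi(x,y)=(1+x)\bigl(\Phi(qx,y)-\Phi(x,y)\bigr)+\frac qa\bigl(\Phi(x/q,y)-\Phi(x,y)\bigr),
\tag{2.2}
$$
$$
-axy^2\,\Phi(x,y)=(1-ay)\bigl(\Phi(x,qy)-\Phi(x,y)\bigr)+q(1-y)\bigl(\Phi(x,y/q)-\Phi(x,y)\bigr).
\tag{2.3}
$$

*Proof.* With $d_j=(1-q^{j+1})(q^{-j}-a)$ we have
$$
d_j\gamma_{j+1}=a\gamma_j,\qquad
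\pi_{j+1}(y)=(y-q^j)\pi_j(y)=q^j(y-1)\pi_j(y/q).
$$
Both equations hold at $x=0$, so we compare coefficients of $x^{j+1}$ for $j\ge0$. On the right of (2.2) the coefficient is
$$
(q^j-1)\gamma_j\pi_j(y)+a^{-1}d_j\gamma_{j+1}\pi_{j+1}(y)=(y-1)\gamma_j\pi_j(y).
$$
The two expressions for $\pi_{j+1}$ give $\pi_{j+1}(qy)-\pi_{j+1}(y)=-(1-q^{j+1})y\,\pi_j(y)$. So on the right of (2.3) the coefficient is
$$
-\gamma_{j+1}(1-q^{j+1})\,y\,\bigl((1-ay)\pi_j(y)+(y-1)\pi_j(y/q)\bigr)
=-d_j\gamma_{j+1}y^2\pi_j(y)=-ay^2\gamma_j\pi_j(y).\qquad\square
$$

We let $x$ and $y$ run through the sets
$$
X=\{cq^k\mid k\in\mathbb Z\},\qquad
Y=\{q^n\mid n\in\mathbb Z_{\ge0}\}\cup\{y_p\mid p\in\mathbb Z\},\qquad y_p=-\frac{q^{p+1}}{ac},
$$
which we equip with the positive weights
$$
w(cq^k)=\frac{a^k}{(-cq^k;q)_\infty},\qquad
v(y)=|y|\,\frac{(qy;q)_\infty}{(ay;q)_\infty}.
$$
For $x\in X$ and $y\in Y\cup\{q^{-1}\}$ define
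$$
A(x)=\frac{(1+x)\,w(x)}{x},\qquad B(y)=\frac{(qy;q)_\infty}{|y|\,(aqy;q)_\infty}.
$$
Then $B>0$ on $Y$ and $B(q^{-1})=0$. For $x\in X$ and $y\in Y$ we have
$$
A(x/q)=\frac qa\,\frac{w(x)}{x},\qquad B(y)=(1-ay)\frac{v(y)}{y^2},\qquad B(y/q)=q(1-y)\frac{v(y)}{y^2}.
$$
Multiplying (2.2) by $w(x)/x$ and (2.3) by $v(y)/y^2$ therefore brings both equations into the same form:
$$
(y-1)\,w(x)\Phi(x,y)=A(x)\bigl(\Phi(qx,y)-\Phi(x,y)\bigr)+A(x/q)\bigl(\Phi(x/q,y)-\Phi(x,y)\bigr),
\tag{2.4}
$$
$$
-ax\,v(y)\Phi(x,y)=B(y)\bigl(\Phi(x,qy)-\Phi(x,y)\bigr)+B(y/q)\bigl(\Phi(x,y/q)-\Phi(x,y)\bigr).
\tag{2.5}
$$

Both weights are summable near the origin. The next lemma describes what happens at infinity.

**Lemma 2.2.** (i) *Let $y\in Y$. As $k\to-\infty$, the sequence $\Phi(cq^k,y)$ grows at most exponentially in $|k|$, while $w(cq^k)$ and $A(cq^k)$ decay faster than any exponential.*

(ii) *Let $x\in X$. As $p\to-\infty$, the sequence $\Phi(x,y_p)$ decays faster than any exponential in $|p|$, while $v(y_p)$ and $B(y_p)$ grow at most exponentially.*

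*Proof.* We have $w(x/q)/w(x)\to0$ as $x\to\infty$, and $v(y/q)/v(y)\to1/a$ as $y\to-\infty$. This gives the statements on $w$, $A$, $v$ and $B$.

For $\Phi$ we use the expansion
$$
(a;q)_\infty\,\Phi(x,y)=\sum_{j=0}^\infty\frac{q^{\binom j2}(-a)^j(-x;q)_j}{(q;q)_j}\,(-axyq^j;q)_\infty .
\tag{2.6}
$$
This is a well-known confluent case of Heine's transformation. For a direct check, in the spirit of [9, §2], recall the two forms of the $q$-binomial theorem [5, Ch. 1]
$$
\sum_{t=0}^\infty\frac{q^{\binom t2}z^t}{(q;q)_t}=(-z;q)_\infty,\qquad
\sum_{r+s=j}\frac{q^{\binom s2}u^rz^s}{(q;q)_r(q;q)_s}=\frac1{(q;q)_j}\prod_{i=0}^{j-1}(u+zq^i),
$$
and consider the absolutely convergent series
$$
\sum_{r,s,t\ge0}q^{\binom{r+s+t}2+\binom s2}\,\frac{(axy)^r(-ax)^s(-a)^t}{(q;q)_r(q;q)_s(q;q)_t}.
$$
Summing over $t$ and then over $r+s=j$ gives the left side of (2.6). Summing over $r$ and then over $s+t=j$ gives the right side.

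Now take $x=cq^k$ and $y=y_p$ with $m=-k-p\ge0$. The last factor in (2.6) becomes $(q^{j+1-m};q)_\infty$, which vanishes for $j<m$ and lies in $(0,1)$ for $j\ge m$. Hence
$$
|\Phi(cq^k,y_p)|\le\frac{q^{\binom m2}\,(-cq^k;q)_\infty}{(1-a)\,(q,a;q)_\infty}.
\tag{2.7}
$$
For fixed $k$ this proves (ii). For fixed $p$ the numerator in (2.7) equals
$$
(-cq^{-p};q)_\infty\prod_{i=0}^{m-1}\bigl(q^i+cq^{-p-1}\bigr)\le(-cq^{-p};q)_\infty\,(1+cq^{-p-1})^m,
$$
which proves (i) for $y=y_p$. Finally, (i) holds for $y=q^n$ because $\Phi(x,q^n)$ is a polynomial in $x$. $\square$

## 3. Orthogonality in both variables

Let $L^2(\mu^{(\alpha;c)})$ be the Hilbert space of functions on $X$ with inner product
$$
\langle f,g\rangle=\sum_{x\in X}w(x)f(x)\overline{g(x)},
$$
and write $\Phi_y=\Phi(\cdot,y)$. By Lemma 2.2(i), both $\Phi_y$ and $x\Phi_y$ belong to this space for every $y\in Y$.

Equations (2.4) and (2.5) have the form
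$$
\lambda\,\rho(t)f(t)=R(t)\bigl(f(qt)-f(t)\bigr)+R(t/q)\bigl(f(t/q)-f(t)\bigr),
$$
with $(\rho,R)=(w,A)$ or $(v,B)$. Suppose that $g$ satisfies the same equation with $\lambda'$ in place of $\lambda$. Multiply the equation for $f$ by $g(t)$, multiply the equation for $g$ by $f(t)$, and subtract. This gives
$$
(\lambda-\lambda')\,\rho(t)f(t)g(t)=W(t)-W(t/q),\qquad
W(t)=R(t)\bigl(f(qt)g(t)-f(t)g(qt)\bigr).
\tag{3.1}
$$
In both applications $f$ and $g$ are entire, so there is a finite limit
$$
D=\lim_{t\to0}\frac{f(qt)g(t)-f(t)g(qt)}{t}.
\tag{3.2}
$$

**Proposition 3.1.** *If $y,y'\in Y$ are distinct, then $\langle\Phi_y,\Phi_{y'}\rangle=0$.*

*Proof.* Apply (3.1) to (2.4) with $f=\Phi_y$ and $g=\Phi_{y'}$, and sum over $X$:
$$
(y-y')\langle\Phi_y,\Phi_{y'}\rangle=\lim_{k\to\infty}W(cq^k)-\lim_{k\to-\infty}W(cq^k).
$$
The first limit is zero by (3.2), since $xA(x)=(1+x)w(x)\to0$ as $x\to0$. The second is zero by Lemma 2.2(i). $\square$

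**Proposition 3.2.** *For $x,x'\in X$ the series $\sum_{y\in Y}v(y)\Phi(x,y)\Phi(x',y)$ converges absolutely. Its sum is zero if $x\ne x'$.*

*Proof.* Absolute convergence follows from Lemma 2.2(ii) and from $v(y)=O(|y|)$ as $y\to0$.

Apply (3.1) to (2.5) with $f=\Phi(x,\cdot)$ and $g=\Phi(x',\cdot)$. Since $|y|B(y)\to1$ as $y\to0$, (3.2) shows that $W(q^n)\to D$ as $n\to\infty$ and $W(y_p)\to-D$ as $p\to\infty$. At the other two ends, $W(q^{-1})=0$ because $B(q^{-1})=0$, and $W(y_p)\to0$ as $p\to-\infty$ by Lemma 2.2(ii). Summing (3.1) over each of the two parts of $Y$ gives
$$
a(x'-x)\sum_{n=0}^\infty v(q^n)f(q^n)g(q^n)=D,\qquad
a(x'-x)\sum_{p=-\infty}^\infty v(y_p)f(y_p)g(y_p)=-D.
$$
Adding these identities proves the result. $\square$

**Lemma 3.3.** *The function $N(y)=v(y)\|\Phi_y\|^2$ satisfies $N(qy)=N(y)$ for $y\in Y$. In particular, it takes at most two values on $Y$.*

*Proof.* Take the inner product of (2.5), as an identity between functions of $x$, with $\Phi_{qy}$. Then replace $y$ by $qy$ in (2.5) and take the inner product with $\Phi_y$. By Proposition 3.1 we obtain
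$$
-a\,v(y)\langle x\Phi_y,\Phi_{qy}\rangle=B(y)\|\Phi_{qy}\|^2,\qquad
-a\,v(qy)\langle x\Phi_{qy},\Phi_y\rangle=B(y)\|\Phi_y\|^2.
$$
This includes the case $y=1$, where the last term of (2.5) is absent. The two inner products on the left are equal and $B(y)>0$, so $v(qy)\|\Phi_{qy}\|^2=v(y)\|\Phi_y\|^2$. $\square$

## 4. The orthogonal basis

The $q$-Laguerre polynomials and the complementary functions of [4] are defined, for $n\in\mathbb Z_{\ge0}$ and $p\in\mathbb Z$, by
$$
L_n^{(\alpha)}(x;q)=\frac{(q^{\alpha+1};q)_n}{(q;q)_n}\,
{}_1\varphi_1\!\left({q^{-n}\atop q^{\alpha+1}};q,-xq^{n+\alpha+1}\right),
$$
$$
M_p^{(\alpha;c)}(x;q)=\frac{(q^{\alpha+1};q)_\infty}{(q,-cq^{\alpha+1};q)_\infty}\,
{}_1\varphi_1\!\left({-cq^{\alpha-p}\atop q^{\alpha+1}};q,\frac{xq^{p+1}}c\right).
$$
In the notation of (2.1),
$$
L_n^{(\alpha)}=\frac{(a;q)_n}{(q;q)_n}\,\Phi_{q^n},\qquad
M_p^{(\alpha;c)}=\frac{(a;q)_\infty}{(q,-ac;q)_\infty}\,\Phi_{y_p}.
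\tag{4.1}
$$

**Theorem 4.1** (Ciccoli, Koelink and Koornwinder). *Let $\alpha>-1$ and $c>0$. Then $\{L_n^{(\alpha)}\}_{n\ge0}\cup\{M_p^{(\alpha;c)}\}_{p\in\mathbb Z}$ is an orthogonal basis of $L^2(\mu^{(\alpha;c)})$, and*
$$
\begin{aligned}
\langle L_n^{(\alpha)},L_m^{(\alpha)}\rangle
&=\delta_{n,m}\,q^{-n}\,\frac{(q^{\alpha+1};q)_n}{(q;q)_n}\,
\frac{(q,-cq^{\alpha+1},-q^{-\alpha}/c;q)_\infty}{(q^{\alpha+1},-c,-q/c;q)_\infty},\\[4pt]
\langle M_p^{(\alpha;c)},M_r^{(\alpha;c)}\rangle
&=\delta_{p,r}\,cq^{\alpha-p}\,
\frac{(-q^{p+1}/c,-q^{-\alpha}/c;q)_\infty}{(-q^{p+1-\alpha}/c,-cq^{\alpha+1},-c,-q/c;q)_\infty},\\[4pt]
\langle M_p^{(\alpha;c)},L_n^{(\alpha)}\rangle&=0.
\end{aligned}
$$

*Proof.* Orthogonality is Proposition 3.1. Fix $x\in X$ and consider the orthogonal series
$$
K_x=\sum_{y\in Y}v(y)\,\Phi(x,y)\,\Phi_y .
\tag{4.2}
$$
The squared norms of its terms add up to $\sum_y N(y)v(y)\Phi(x,y)^2$, which is finite by Lemma 3.3 and Proposition 3.2. So (4.2) converges in $L^2(\mu^{(\alpha;c)})$. It then converges pointwise to the same limit, since every point of $X$ has positive mass.

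By Proposition 3.2, the function $K_x$ vanishes at every point of $X$ other than $x$. Computing $\langle K_x,\Phi_y\rangle$ first from this fact and then from (4.2) gives
$$
w(x)K_x(x)\,\Phi(x,y)=N(y)\,\Phi(x,y),\qquad x\in X,\ y\in Y.
\tag{4.3}
$$

Take $y=1$ in (4.3). Since $\Phi(x,1)=1$, we find
$$
w(x)K_x(x)=N(1)>0\qquad\text{for all }x\in X.
\tag{4.4}
$$
Thus $K_x$ is a non-zero multiple of the indicator function of $\{x\}$. By (4.2), all these indicator functions lie in the closed span of $\{\Phi_y\mid y\in Y\}$. This proves completeness.

Next let $y\in Y$ be arbitrary. Since $\Phi(0,y)=1$, we have $\Phi(x,y)\neq0$ for small $x\in X$. So (4.3) and (4.4) give $N(y)=N(1)$, that is,
$$
\|\Phi_y\|^2=\frac{v(1)}{v(y)}\sum_{x\in X}w(x).
\tag{4.5}
$$

It remains to insert the total mass. Ramanujan's ${}_1\psi_1$-sum [5, (5.2.1)], with lower parameter $0$, states that
$$
\sum_{k=-\infty}^\infty(u;q)_k\,z^k=\frac{(q,uz,q/(uz);q)_\infty}{(z,q/u;q)_\infty},\qquad u<0,\quad 0<z<1,
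$$
where $(u;q)_k=(u;q)_\infty/(uq^k;q)_\infty$. For $u=-c$ and $z=a$ it gives
$$
\sum_{x\in X}w(x)=\frac{(q,-ac,-q/(ac);q)_\infty}{(a,-c,-q/c;q)_\infty}.
\tag{4.6}
$$
By the definition of $v$,
$$
\frac{v(1)}{v(q^n)}=q^{-n}\frac{(q;q)_n}{(a;q)_n},\qquad
\frac{v(1)}{v(y_p)}=cq^{\alpha-p}\,\frac{(q,-q^{p+1}/c;q)_\infty}{(a,-q^{p+1-\alpha}/c;q)_\infty}.
$$
Substituting these and (4.6) in (4.5), and multiplying by the squares of the constants in (4.1), gives the stated norms. $\square$

The proof has also determined $K_x(x')$ for all $x,x'\in X$. Written out by means of (4.4) and (4.6), these values are the dual orthogonality relations.

**Corollary 4.2.** *For $k,l\in\mathbb Z$,*
$$
\sum_{y\in Y}|y|\,\frac{(qy;q)_\infty}{(q^{\alpha+1}y;q)_\infty}\,\Phi(cq^k,y)\,\Phi(cq^l,y)
=\delta_{k,l}\,q^{-k(\alpha+1)}\,\frac{(q;q)_\infty^2}{(q^{\alpha+1};q)_\infty^2}\,
\frac{(-cq^k,-cq^{\alpha+1},-q^{-\alpha}/c;q)_\infty}{(-c,-q/c;q)_\infty}.
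$$

*Remark 4.3.* The function $y\mapsto\Phi(cq^k,y)$ is the big $q$-Bessel function $\mathcal J^{q/c}_{\alpha,k}(y;q)$ of [4, (6.1)]. Corollary 4.2 is therefore [4, (6.5)] with $c$ replaced by $q/c$. This is the identity which is obtained in [4, §6] as a limit of the big $q$-Jacobi orthogonality relations.
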